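\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\begin{document}
\title[On the mixed Torelli problem]{On the Mixed Torelli Problem for Surfaces with $p_g=K^2=1$ and for Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The generic Torelli theorem fails for surfaces of general type with $p_g=K^2=1$. Usui proposed to repair it by using the mixed Hodge structure on the complement of the canonical curve. We prove that his mixed period map has degree one on the full $18$-dimensional moduli space. The same method shows that a general complete intersection of dimension at least two and positive geometric genus, together with a general hyperplane section, is determined by the mixed Hodge structure of the complement.
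\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n\ge 2$, and let $Y\subset X$ be a smooth ample divisor. The complement $U=X\setminus Y$ is affine, and $H^n(U,\Z)$ carries a mixed Hodge structure with weights $n$ and $n+1$. Its graded pieces are polarized by the intersection forms of $X$ and $Y$. We call this the \emph{polarized mixed Hodge structure} of the pair $(X,Y)$. As the pair varies in moduli, one obtains the \emph{mixed period map}. The generic mixed Torelli problem asks whether this map has degree one onto its image; see \cite{Us83,SSU,Us00}.

The problem has its origin in the minimal surfaces $S$ of general type with $p_g=K^2=1$. Kynev \cite{Ky} found such a surface for which the infinitesimal Torelli theorem fails. Catanese \cite{Ca79,Ca80} proved that their canonical models are the complete intersections
\begin{equation}\label{eqn:66}
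 X_{6,6}\subset \PP(1,2,2,3,3)
\end{equation}
with at most rational double points, and that they form an irreducible moduli space of dimension $18$. He also proved that the period map of $H^2(S,\Z)$ is generically finite of degree at least two. Some of its fibers have positive dimension \cite{To,Us81}, and Hodge isometries need not come from automorphisms \cite{DLM}.

Such a surface has a unique canonical curve $C$, which is in general smooth of genus two. Usui \cite{Us83} introduced the mixed period map of the pair $(S,C)$ and proved the infinitesimal Torelli theorem for it. Letizia \cite{Le} obtained a generic Torelli theorem on the $12$-dimensional subfamily of Kynev surfaces, which are double covers of K3 surfaces. As far as we know, the degree of the mixed period map on the full moduli space has remained undetermined.

We shall also consider complete intersections in projective space. Here the generic Torelli theorem for $H^n(X,\Z)$ is known for most hypersurfaces \cite{Do,Vo} and, in higher codimension, under restrictions on the multidegree \cite{Ko}. For pairs, Asakura and Saito \cite{AS} proved an infinitesimal Torelli theorem. Torelli theorems for pairs that go beyond the infinitesimal statement are known, for example, for anticanonical surfaces \cite{GHK} and for cubic threefolds with an anticanonical divisor \cite{AGG}.

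We treat the two families together. Once $Y$ is fixed, the remaining coefficients of the equations of $X$ are coordinates on a weighted projective space. This is Pinkham's space of deformations of negative weight \cite{Pi}, whose periods were studied by Looijenga \cite{Lo2} for triangle singularities. We show that a local isomorphism between two such spaces which preserves periods extends to a global isomorphism which preserves discriminants. As in Friedman's proof of the Torelli theorem for K3 surfaces \cite{Fr}, the main task is to control degenerations. We then recover the equations from the discriminant, in the spirit of Wirthm\"uller's theorem \cite{Wi} on versal deformations.

\section*{Statement of results}
Throughout, \emph{general} means outside a proper Zariski closed subset of the parameter space.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt,itemsep=4pt]
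\item Let $S$ and $S'$ be minimal surfaces of general type with $p_g=K^2=1$ and with smooth canonical curves $C$ and $C'$. Assume that $S$ is general. If $H^2(S\setminus C,\Z)$ and $H^2(S'\setminus C',\Z)$ are isomorphic as polarized mixed Hodge structures, then $S\cong S'$.
\item Let $X,X'\subset\PP^m$ be smooth complete intersections of the same multidegree, of dimension $n\ge2$ and with $p_g>0$. Let $Y\subset X$ and $Y'\subset X'$ be smooth hyperplane sections. Assume that $(X,Y)$ is general. If $H^n(X\setminus Y,\Z)$ and $H^n(X'\setminus Y',\Z)$ are isomorphic as polarized mixed Hodge structures, then $(X,Y)\cong(X',Y')$.
\end{enumerate}
\end{theorem}

Part (i) solves the generic mixed Torelli problem for the surfaces that gave rise to it. Part (ii) covers every complete intersection of Calabi--Yau or general type in dimension at least two, with no further condition on the multidegree. We do not claim that either period map is injective at every point.

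\section{The two families of pairs}
\subsection{Facts about affine complete intersections}\label{ssec:facts}
Let $R=\C[x_1,\dots,x_m]$ be graded by $\deg x_i=w_i$, and let $A=R[x_0]$ with $\deg x_0=1$. Fix degrees $d_1,\dots,d_c$ and put $n=m-c$. The two parts of Theorem~\ref{thm:main} correspond to the following cases:
\begin{enumerate}[label=(\roman*)]
\item $w=(2,2,3,3)$ and $d=(6,6)$;
\item all $w_i=1$, all $d_j\ge2$, $n\ge 2$, and $\sum d_j\ge m+1$.
\end{enumerate}
In both cases $w_i<d_j$ for all $i,j$, and $a=\sum d_j-\sum w_i-1$ is non-negative.

Let $\mathcal A=\bigoplus_j A(d_j)$, with standard basis $e_1,\dots,e_c$. An element $F\in\mathcal A_0$ is a tuple of forms of degrees $d_1,\dots,d_c$, and we write $f=F|_{x_0=0}$. Let $\E\subset \mathcal A_0$ be the open set on which $f$ defines an $n$-dimensional cone with an isolated singularity. For $F\in\E$ put
\[
 X_F=\{F=0\}\subset\PP(1,w_1,\dots,w_m),\qquad Y=X_F\cap\{x_0=0\},\qquad U_F=X_F\setminus Y\subset\C^m .
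\]
In particular, $X_f$ is the projective cone over $Y$.

The group $\C^\times$ acts freely on $\{f=0\}\setminus\{0\}$. Indeed, in case (i) one has $f_j=c_j(x_1,x_2)+q_j(x_3,x_4)$, and a common root of the $c_j$ or of the $q_j$ would give a line of singular points. Hence $Y$ is a smooth ample Cartier divisor, and $X_F$ is normal with finitely many singular points, all in $U_F$. Moreover,
\[
 A/(F)=\bigoplus_k H^0(X_F,\OO(kY)),\qquad K_{X_F}=aY,
\]
and $K_Y$ is ample. The form $\omega=dx_1\cdots dx_m/dF_1\cdots dF_c$ generates the dualizing sheaf of $U_F$ and is regular along $Y$. By a \emph{node} we mean an ordinary double point. We call $F$ \emph{smooth} if $X_F$ is smooth, and \emph{nodal} if the only singularity of $X_F$ is a single node.

Let $G$ be the group generated by the graded $\C[x_0]$-algebra automorphisms of $A$ and the graded module automorphisms of $\mathcal A$. Passing to section rings, one sees that two pairs $(X_F,Y)$ are isomorphic exactly when their equations lie in one $G$-orbit. Let $J_F\subset\mathcal A$ be the submodule generated by the $F_je_k$ and by $\partial F/\partial x_i$ for $1\le i\le m$. Then $J_{gF}=gJ_F$ for $g\in G$, and $(J_F)_0$ is the tangent space to the orbit of $F$.

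The same argument works over the dual numbers. The section ring is Cohen--Macaulay and may therefore be computed on the smooth locus $X_F^{\mathrm{reg}}$. Thus the Kodaira--Spencer map
\begin{equation}\label{eqn:KS}
 (\mathcal A/J_F)_0\longrightarrow H^1\big(X_F^{\mathrm{reg}},T(-\log Y)\big)
\end{equation}
is injective. Let $T^1=\mathcal A/(J_F+x_0\mathcal A)$, a graded module depending only on $f$. The map $T^1_0\to H^1(Y,T_Y)$ is injective for the same reason, because $\OO_Y(1)$ is a root of $K_Y$.

We work with homology, which is dual to the cohomology in Theorem~\ref{thm:main}. Coefficients are rational unless stated otherwise. For smooth $F$ put $\Lambda=H_n(U_F)\cong H^n(X_F,Y)(n)$. There is an exact sequence
\[
 0\longrightarrow\Lambda_\infty\longrightarrow\Lambda\longrightarrow H^n_{\pr}(X_F)(n)\longrightarrow0,\qquad \Lambda_\infty\cong H^{n-1}_{\pr}(Y)(n).
\]
The subspace $\Lambda_\infty$ consists of the tubes over cycles in $Y$. It has weight $-n-1$ and dimension at least two, and it is the radical of the intersection form.

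An \emph{arc at} $F\in\E$ is a holomorphic disc in $\E$ with center $F$ whose other members are smooth. It defines a limit mixed Hodge structure $\Lambda_{\lim}$. Specialization gives an exact sequence of mixed Hodge structures
\[
 0\longrightarrow V_F\longrightarrow\Lambda_{\lim}\longrightarrow H_n(U_F)\longrightarrow 0 ;
\]
see \cite{SZ,Sa}. Here $V_F$ is the direct sum of the middle homology groups of the Milnor fibers of $U_F$. The sequence is also exact over $\Z$, with free terms, because $U_F$ is affine. The space $V_F$ is spanned by vanishing cycles, which have square $-2$ when $n=2$. It is zero exactly when $F$ is smooth, and it is a line $\Q\delta$ exactly when $F$ is nodal; see \cite{Lo1}. Finally, the Gysin sequence shows that
\begin{equation}\label{eqn:gysin}
 \Lambda_\infty\subset V_F\quad\Longleftrightarrow\quad H_{n+1}(X_F)\to H_{n-1}(Y)\ \text{is surjective}.
\end{equation}

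\subsection{Explicit models for the pairs}
Fix $f$. Choose homogeneous elements $g_1,\dots,g_N\in R^c$ which represent a basis of $T^1_{<0}$ and which include $e_1,\dots,e_c$. Write $\deg g_k=-a_k$. Choose also representatives $h_l$ of a basis of $T^1_0$, and set
\begin{equation}\label{eqn:model}
 F_{t,b}=f+\sum_l t_lh_l+\sum_{k=1}^N b_k\,x_0^{a_k}g_k .
\end{equation}
Here $t$ ranges over a small ball $M$, and $b$ ranges over $B=\C^N$, on which $\C^\times$ acts with the weights $a_k$. For $t=0$ we write $F_b$, $X_b$, $U_b$ and $V_b$. Let $\E_f=f+x_0\mathcal A_{-1}$, and let $G_u\subset G$ consist of the elements that are trivial modulo $x_0$.

\begin{lemma}\label{lem:model}
\begin{enumerate}[label=(\alph*),wide,labelindent=0pt]
\item For $k\le0$ the dimension of $T^1_k$ is independent of $f$, and $\dim T^1_{-1}\ge2$.
\item The tangent space of $M\times B$ at $(t,b)$ maps onto $(\mathcal A/J_{F_{t,b}})_0$. The kernel is the tangent space to the $\C^\times$-orbit of $b$.
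\item The map $G_u\times B\to\E_f$, $(g,b)\mapsto gF_b$, is smooth and surjective.
\item If $(X_b,Y)\cong(X_f,Y)$, then $b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A derivation of $R$ of degree $k\le0$ that preserves $(f)$ induces a section of $T_Y(k)$. This bundle has no nonzero sections. Since $w_i<d_j$, it follows that the derivation is zero for $k<0$, and is a multiple of $\mathbf e=\sum w_ix_i\partial_i$ for $k=0$. The Hilbert function of $R/(f)$ therefore determines $\dim T^1_k$. In case (i) one finds $\dim T^1_{-1}=4$. In case (ii) one finds $\sum_j\dim (R/(f))_{d_j-1}-m\ge2$.

(b) By (a), the $g_k$ and $h_l$ remain bases for all $t\in M$, so we may take $t=0$. Surjectivity follows by induction on the power of $x_0$. Put $F=F_b$. A tangent vector $\xi$ in the kernel satisfies $\xi\equiv\partial F$ modulo $(F)\mathcal A$, for some $\C[x_0]$-derivation $\partial$ of degree zero. Reducing modulo $x_0$, we see that $\xi$ has no $t$-component and that $\partial\equiv\lambda\mathbf e$ for a constant $\lambda$. Now $\mathbf eF\equiv-x_0\,\partial F/\partial x_0$, and the right side is tangent to the $\C^\times$-orbit. After subtracting a multiple of it, we may assume that $\lambda=0$.

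If $(\xi,\partial)\neq 0$, divide both by the largest common power $x_0^k$. This is allowed because $x_0$ is not a zero divisor modulo $(F)$. Reduce modulo $x_0$ again. The reduction of $\xi$ vanishes by the choice of the $g_k$. The reduction of $\partial$ then preserves $(f)$ and has negative degree, so it vanishes too. This contradicts the choice of $k$.

(c) The map is submersive at $(1,0)$. It is equivariant for the rescaling of $x_0$, which contracts the source to $(1,0)$ and the target to $f$.

(d) Suppose that $gf=F_b$ with $g\in G$. The reduction $\bar g$ of $g$ modulo $x_0$ fixes $f$, so $F_b=g\bar g^{-1}f\in G_uf$. The tangent spaces of $G_uf$ and $B$ at $f$ meet only in zero. Hence the $\C^\times$-stable set $B\cap G_uf$ has the origin as an isolated point, and so it contains no other point.
\end{proof}

\subsection{Parameter spaces and discriminants}
Let $P=\PP(a_1,\dots,a_N)$ be the weighted projective space of $B$. Since two of the weights equal one, $\C^\times$ acts freely on $B$ outside a subset of codimension at least two. The image $P^*\subset P$ of the free locus is therefore smooth and simply connected, and it carries a family of pairs. The class group of $P$ is generated by $\OO(1)$, whose section ring is $\C[B]$.

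\begin{remark}\label{rem:weights}
In case (i) the count in Lemma~\ref{lem:model}(a) gives $\dim T^1_0=3$ and
\[
 P=\PP(1,1,1,1,2,2,2,2,3,3,4,4,4,4,6,6).
\]
Thus $\dim(\mathcal A/J_F)_0=18$ whenever $X_F$ is not the cone.
\end{remark}

Let $\Delta\subset B$ be the reduced locus of singular fibers. We use the same letter for its image in $P$, and we put $P^\circ=P^*\setminus\Delta$. Because the $e_j$ occur among the $g_k$, the family is versal at a node. Near a nodal member, $\Delta$ is therefore smooth, with an equation $s$ for which the family has the local form
\begin{equation}\label{eqn:node}
 u_0^2+\dots+u_n^2=s .
\end{equation}
The same holds in $\E$.

Let $\Sigma\subset B\times\C^m$ be the scheme defined by $F_b(1,x)$ and the maximal minors of its Jacobian matrix with respect to $x$. Let $\mathcal T$ be the cokernel of this matrix, viewed as a map $\OO_\Sigma^m\to\OO_\Sigma^c$. The assignment $\partial/\partial b_k\mapsto g_k$ defines a graded surjection
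\begin{equation}\label{eqn:surj}
 T_B\otimes\OO_\Sigma\longrightarrow\mathcal T .
\end{equation}

\begin{lemma}\label{lem:disc}
The locus $\Delta$ is an irreducible hypersurface with nodal general member, and $\Sigma$ is its normalization. The module $\mathcal T$ is torsion-free of rank one on $\Sigma$. At a general point, the kernel of \eqref{eqn:surj} is the tangent space of $\Delta$.
\end{lemma}
\begin{proof}
Define $\tilde\Sigma$, $\tilde{\mathcal T}$ and $\tilde\Delta$ in the same way over $\E_f$. The schemes $\Sigma$ and $\tilde\Sigma$ are finite over their bases, since the gradings are positive and the central fiber is finite. As $w_i<d_j$, the members of $\E_f$ have arbitrary constant and linear terms. Hence $\tilde\Sigma$ is an affine bundle over the product of $\C^m$ and the variety of $c\times m$ matrices of rank less than $c$. This variety is normal, and the cokernel of the generic matrix is a maximal Cohen--Macaulay module of rank one on it \cite{BV}. It follows that $\tilde\Sigma$ is normal of dimension $\dim\E_f-1$, and that $\tilde{\mathcal T}$ is torsion-free.

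Over a general point $F\in\tilde\Delta$, the map $\tilde\Sigma\to\tilde\Delta$ is \'etale. Each singular point $x$ of $U_F$ then has a Jacobian matrix of corank one and a reduced singular scheme, so it is a node. Let $\mu$ span the left kernel of this matrix. The tangent hyperplane of $\tilde\Delta$ is $\{g:\mu\cdot g(x)=0\}$. Testing on affine-linear $g$ shows that this hyperplane determines $x$. So the singular point is unique, and $\tilde\Sigma\to\tilde\Delta$ is birational.

These statements pass to $B$ by Lemma~\ref{lem:model}(c). Finally, the cone $\Sigma$ is connected and normal, hence irreducible.
\end{proof}

We mark with a prime the objects attached to a second tuple $f'$. The next proposition is a graded analogue of \cite{Wi}. Its last step is the argument of Mather--Yau \cite{MY} and Gaffney--Hauser \cite{GH}.

\begin{proposition}\label{prop:disc}
Let $\phi\colon B\to B'$ be a $\C^\times$-equivariant isomorphism of varieties with $\phi(\Delta)=\Delta'$. Then $(X_b,Y)\cong(X'_{\phi(b)},Y')$ for every $b\in B$.
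\end{proposition}
\begin{proof}
By Lemma~\ref{lem:disc}, $\phi$ lifts to a graded isomorphism $\Sigma\cong\Sigma'$. Its differential identifies the kernels of \eqref{eqn:surj} generically. It does so everywhere, because the quotients are torsion-free. Thus $\mathcal T\cong\mathcal T'$.

Put $F=F_b$ and $F'=F'_{\phi(b)}$, and pull back along $\C\to B$, $x_0\mapsto x_0\cdot b$. We obtain a graded $\C[x_0]$-algebra isomorphism $A/I\cong A/I'$, where $I$ and $I'$ are generated by the equations and their maximal minors. We also obtain a compatible graded isomorphism $\mathcal A/J_F\cong\mathcal A/J_{F'}$. Let $\mathfrak m=(x_0,\dots,x_m)$. In both cases (i) and (ii) we have $I,I'\subset\mathfrak m^2$ and $J_F,J_{F'}\subset\mathfrak m\mathcal A$. The two isomorphisms therefore lift to an element of $G$, and we may assume that $J_F=J_{F'}=:J$.

For $F_\lambda=(1-\lambda)F+\lambda F'$ we have $J_{F_\lambda}\subset J$. Equality holds in degree zero on a Zariski open subset of the $\lambda$-line containing $0$ and $1$. Along this subset the $G$-orbits have constant dimension, and their tangent spaces contain $F'-F\in J_0$. By Mather's lemma \cite[Lemma~3.1]{Ma}, the subset lies in a single orbit.
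\end{proof}

\section{Mixed Hodge structures and period correspondences}
\subsection{The algebraicity theorem}
The variations formed by the groups $H_n(U_F,\Z)$ are of geometric origin, and hence admissible \cite{SZ,Sa}. We need the following consequence of the theorems of Cattani--Deligne--Kaplan and Brosnan--Pearlstein--Schnell.

\begin{proposition}\label{prop:alg}
Let $\mathcal V$ and $\mathcal V'$ be admissible, graded-polarized, integral variations of mixed Hodge structure on smooth quasi-projective varieties $Z$ and $Z'$. The triples $(z,z',\gamma)$, where $\gamma\colon\mathcal V_z\to\mathcal V'_{z'}$ is a polarized isomorphism, form an algebraic variety that is finite over $Z\times Z'$.
\end{proposition}
\begin{proof}
Such a $\gamma$ is an integral Hodge class in $\operatorname{Hom}(\mathcal V,\mathcal V')$. It is determined by its image in $\Gr_0^W$, and the Hodge norm of this image depends only on the rank of $\mathcal V$. The Hodge classes of bounded norm in a polarized pure variation form a variety that is finite over the base \cite[Theorem~1.1]{CDK}. Those that lift to the mixed variation form the zero locus of an admissible generalized normal function, and this locus is algebraic \cite[\S3]{BPS}. Being a polarized isomorphism is a locally constant condition on a Hodge class.
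\end{proof}

\subsection{Periods near a node}
\begin{lemma}\label{lem:node}
Let $F$ be nodal with $V_F\not\subset\Lambda_\infty$. For an arc at $F$, let $e$ be the order of vanishing of the function $s$ in \eqref{eqn:node}. Then $e$ is determined by the line $V_F$ and the polarized integral variation on the punctured arc.
\end{lemma}
\begin{proof}
The vanishing cycle $\delta$ is, up to sign, the primitive integral generator of $V_F$. If $n$ is odd, the monodromy is $\alpha\mapsto\alpha\pm e\,(\alpha\cdot\delta)\,\delta$. This determines $e$, because $\delta$ is not in the radical.

Let $n=2k$. On the double cover $\tau^2=s$ the monodromy is trivial, and the variation extends across $\tau=0$. There $\delta$ is a Hodge class of type $(-k,-k)$. Hence $\tau$ divides $\int_\delta\eta$ for every holomorphic section $\eta$ of the Hodge bundle $\mathcal F^{k+1}\subset H^n(U)$.

The form $\omega$ lies in $\mathcal F^n$, so $\eta=\nabla_{\partial/\partial s}^{\,k-1}\omega$ lies in $\mathcal F^{k+1}$ by Griffiths transversality. Classes in $\delta^\perp$ are represented by cycles away from the node, so their periods are holomorphic across $s=0$. The local form \eqref{eqn:node} shows that $\int_\delta\omega$ is $s^{k-1/2}$ times a unit. Thus $\eta$ is holomorphic on the double cover, and $\int_\delta\eta$ is $\tau$ times a unit. It follows that $e/2$ is the least order of vanishing of $\int_\delta$ on $\mathcal F^{k+1}$ along the arc.
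\end{proof}

\subsection{A Torelli criterion}
\emph{Almost every} will mean outside a set of measure zero. A subset of a complex manifold is \emph{thin} if it lies in a countable union of locally closed analytic subsets of codimension at least two. Recall that a flat rational subspace of a variation is a mixed Hodge substructure exactly where its top exterior power is spanned by a Hodge class. This is a closed analytic condition.

Call a mixed Hodge substructure $L\subset\Lambda_{\lim}$ \emph{detached} if $L\cap\Lambda_\infty=0$ and, in case (i), $L$ is spanned by integral classes of square $-2$. Let $\mathscr N\subset\E$ be the set of smooth or nodal $F$ such that $\Lambda_\infty$ is a simple Hodge structure and some limit at $F$ has a detached substructure not contained in $V_F$. Consider the following conditions.
\begin{enumerate}[label=(C\arabic*),itemsep=3pt]
\item For smooth $F$, the differential of the period map of $\Lambda$ is injective on $(\mathcal A/J_F)_0$, and that of $\Lambda_\infty$ is injective on $T^1_0$.
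\item For almost every $f$, the Hodge structure $\Lambda_\infty$ is simple. For every $F\in\E$, the inclusion $\Lambda_\infty\subset V_F$ implies $(X_F,Y)\cong(X_f,Y)$.
\item The set $\mathscr N$ is thin.
\end{enumerate}
We assume these conditions for the rest of this section. They are verified in Sections~\ref{sec:ci} and~\ref{sec:surf}.

Call $f$ \emph{good} if $\Lambda_\infty$ is simple and $\mathscr N\cap B$ is thin. The set $\mathscr N$ is $G$-invariant, and $G\times M\times B\to\E$ is a submersion by Lemma~\ref{lem:model}(b). Hence $f+\sum t_lh_l$ is good for almost every $t\in M$. If $f$ is good, then (C2) and Lemma~\ref{lem:model}(d) give
\begin{equation}\label{eqn:detached}
 V_b\ \text{is detached for every}\ b\in B\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:extend}
Let $f$ and $f'$ be good. Let $\psi$ be a biholomorphism between non-empty connected open subsets of $P^\circ$ and $P'^{\circ}$ under which the polarized variations are isomorphic. Then $\psi$ extends to an isomorphism $P\to P'$ that takes $\Delta$ to $\Delta'$.
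\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:alg} to $P^\circ$ and $P'^\circ$. Let $W^\circ$ be an irreducible component of the variety of triples that contains the graph of $\psi$ with its given isomorphisms. By (C1), both projections of $W^\circ$ have finite fibers, and they are dominant. Choose a smooth projective model $W$ of $W^\circ$ with morphisms $\pi\colon W\to P$ and $\pi'\colon W\to P'$. Consider the $\Q$-divisor
\[
 \Gamma=\pi^*\Delta-\pi'^*\Delta' .
\]

\smallskip
\emph{Step 1: if a prime divisor $E\subset W$ is not contracted by $\pi$, then $\operatorname{ord}_E\Gamma\ge0$.}
Take a small disc transverse to $E$ whose other points lie over $W^\circ$. After a ramified base change, it lifts to arcs in $B\setminus\{0\}$ and $B'\setminus\{0\}$, with centers $b$ and $b'$. Since $\pi(E)$ is a divisor and $f$ is good, we may choose the disc so that $b$ is smooth or nodal and $b\notin\mathscr N$. At this stage the singularities of $X'_{b'}$ are unknown.

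The two arcs carry isomorphic variations, and so they have the same limit. By \eqref{eqn:detached}, $V'_{b'}$ is a detached substructure of this limit. As $b\notin\mathscr N$, we conclude that
\[
 V'_{b'}\subset V_b .
\]
If $V'_{b'}=0$, then $b'\notin\Delta'$ and there is nothing to prove. Otherwise both members are nodal and $V'_{b'}=V_b$. Lemma~\ref{lem:node} then gives $\operatorname{ord}_E\Gamma=0$.

\smallskip
\emph{Step 2: $\Gamma=0$.}
Let $W\to\overline W\to P$ be the Stein factorization of $\pi$. The divisor $-\Gamma$ is nef over $\overline W$, because $\Delta'$ is ample. By Step 1, the push-forward of $\Gamma$ to $\overline W$ is effective. The negativity lemma \cite[Lemma~3.39]{KM} gives $\Gamma\ge0$. Exchanging $f$ and $f'$ gives $\Gamma\le0$.

Since $\Delta$ and $\Delta'$ are ample, $\pi$ and $\pi'$ have the same Stein factorization. We may thus regard both as finite morphisms on $\overline W$. The preimages of $\Delta$ and $\Delta'$ coincide, and along each of their components the two ramification indices agree.

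\smallskip
\emph{Step 3: along every divisor, $\pi'$ factors locally through $\pi$.}
Let $w$ be a general point of a prime divisor $E\subset\overline W$. Near $w$, the map $\pi$ is a cyclic cover of some degree $r\ge1$ with branching only along $E$. Let $\sigma$ be the local deck transformation that acts on the normal bundle of $E$ by $\exp(2\pi i/r)$. We claim that $\pi'\circ\sigma=\pi'$.

If $E$ does not lie over $\Delta$, then $\pi(w)\in P^\circ$ and $\pi'(w)\in P'^\circ$. Suitably marked local period maps satisfy $\wp\circ\pi=\wp'\circ\pi'$. The claim follows because $\wp'$ is injective by (C1).

If $E$ lies over $\Delta$, then $\pi'$ is also locally cyclic of degree $r$. Define $\sigma'$ in the same way for $\pi'$, and put $\rho=\sigma^{-1}\sigma'$. Away from $E$, the germ $\rho$ preserves the isomorphism class of the polarized mixed Hodge structure. By Proposition~\ref{prop:alg} and (C1), there is a number $\kappa$ such that each isomorphism class occurs at no more than $\kappa$ points of $P^\circ$. Hence two of the germs $1,\rho,\dots,\rho^{r\kappa}$ coincide, and $\rho$ has finite order. On the other hand, $\rho$ is the identity on $E$ and on its normal bundle, so its derivative at $w$ is unipotent. A germ of finite order is linearizable, so $\rho=1$. Thus $\sigma=\sigma'$, which proves the claim.

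\smallskip
\emph{Step 4: conclusion.}
By Step 3, the compositum $\C(P)\,\C(P')\subset\C(W)$ is unramified over every divisor of $P$. By purity of the branch locus, it defines a finite \'etale cover of $P^*$. As $P^*$ is simply connected, we get $\C(P')\subset\C(P)$, and equality follows by symmetry. The image of $\overline W$ in $P\times P'$ is now finite and birational over both normal factors. It is therefore the graph of an isomorphism. This isomorphism extends $\psi$ and takes $\Delta$ to $\Delta'$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Assume \textup{(C1)--(C3)}. Let $F,F'\in\E$ be smooth, with $F$ general. If their polarized mixed Hodge structures are isomorphic, then $(X_F,Y)\cong(X_{F'},Y')$.
\end{theorem}
\begin{proof}
By a \emph{chart} we mean a small smooth family \eqref{eqn:model} over the product of a ball in $M$ and a slice transverse to the $\C^\times$-orbits in $B$, together with a marking of the integral homology. By Lemma~\ref{lem:model}, countably many charts contain all marked smooth pairs, and all charts have the same dimension. By (C1), we may assume that the period maps embed the charts as submanifolds of one flag manifold.

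The points at which two of these submanifolds meet with different germs form a set of measure zero in each. Hence, for almost every $F$, every isomorphism with the structure of some $F'$ extends to a biholomorphism between germs of charts. After discarding countably many further null sets, we may also assume that $f$ and $f'$ are good, and that the two points lie over $P^\circ$ and $P'^\circ$.

The biholomorphism preserves the variation $\Lambda_\infty$. By (C1) it therefore preserves the submanifolds $t=\mathrm{const}$, and so it restricts to a map $\psi$ as in Proposition~\ref{prop:extend}. The resulting isomorphism $P\to P'$ preserves $\OO(1)$. It lifts to an equivariant isomorphism $B\to B'$ that takes $\Delta$ to $\Delta'$. Proposition~\ref{prop:disc} shows that the pairs are isomorphic.

The set of $F$ for which the conclusion fails thus has measure zero. It is constructible by Proposition~\ref{prop:alg}, so it is not Zariski dense.
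\end{proof}

\section{The family of complete intersections}\label{sec:ci}
In this section we are in case (ii). We use three classical facts about smooth complete intersections of positive dimension with $p_g>0$. They apply to both $X$ and $Y$.
\begin{itemize}
\item The infinitesimal Torelli theorem holds \cite{Fl}.
\item The primitive middle cohomology of almost every member is simple. Indeed, every subgroup of finite index in the monodromy group acts irreducibly on it \cite{Be}.
\item The vanishing cycle of a one-nodal degeneration is nonzero. Indeed, all such cycles are conjugate up to sign, and they span the primitive homology \cite{La,Be}.
\end{itemize}

\subsection{Displacements of the hyperplane}
Let $X$ be smooth. A section $\ell\in H^0(\OO_Y(1))$ moves $Y$ inside $X$ and defines a class $\xi_\ell\in H^1(T_X(-\log Y))$. For $\eta\in H^0(K_X)\subset H^n(X,Y;\C)$, the derivative $\xi_\ell\cdot\eta$ is, up to sign, the image of $\ell\eta|_Y\in H^0(K_Y)$ under the connecting map of
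\[
 0\longrightarrow\Omega_X^{n-1}(\log Y)(-Y)\longrightarrow\Omega_X^{n-1}\longrightarrow K_Y\longrightarrow0 .
\]
This map is injective because $H^0(\Omega^{n-1}_X)=0$. Since $K_X$ is globally generated, we can choose $\eta$ with $\eta|_Y\ne0$. Then
\begin{equation}\label{eqn:move}
 0\neq\xi_\ell\cdot\eta\in\Gr_{\mathcal F}\Lambda_\infty\qquad\text{for all }\ell\neq0 .
\end{equation}

The next lemma is a global counterpart of \eqref{eqn:move}. For smooth $X$ it is well known; compare \cite{Sch}.

\begin{lemma}\label{lem:inv}
Let $F$ be smooth or nodal, with $V_F\cap\Lambda_\infty=0$. No nonzero class in $H_n(U_F)$ is invariant under the monodromy of the smooth hyperplane sections of $X_F$.
\end{lemma}
\begin{proof}
After a small displacement, $Y$ lies in a general pencil. Suppose first that $X=X_F$ is smooth. The thimbles $\theta_i$ of the pencil span $H_n(X,Y)$, which is dual to $\Lambda$ \cite{La}. Let $\tau_i\in\Lambda_\infty$ be the tube over the vanishing cycle $\partial\theta_i$; it is nonzero. The Picard--Lefschetz formula for the complement \cite{Ph} reads
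\[
 T_i\alpha=\alpha\pm(\alpha\cdot\theta_i)\,\tau_i,\qquad \alpha\in\Lambda .
\]
An invariant class is therefore orthogonal to all thimbles, and so it is zero.

Now let $F$ be nodal, and consider the same pencil on a nearby smooth $X$. The member through the node splits into two nodal members, which we number $1$ and $2$. Their vanishing cycles agree up to sign, since both generate the homology of the Milnor fiber of the section through the node. Thus $\tau_2=\pm\tau_1$ and $T_1\tau_1=\pm\tau_1$, and so
\[
 T_1T_2\,\alpha=\alpha\pm(\alpha\cdot\theta_1\pm\alpha\cdot\theta_2)\,\tau_1 .
\]
The monodromy on $H_n(U_F)=\Lambda/\Q\delta$ is induced by $T_1T_2,T_3,T_4,\dots$. Let $I\subset\Lambda$ be the preimage of the invariant classes. Because $\Q\delta\cap\Lambda_\infty=0$, every $\alpha\in I$ is fixed by these transformations. Hence $\alpha\cdot\theta_i=0$ for $i\ge3$, and $\alpha\cdot\theta_2$ is determined by $\alpha\cdot\theta_1$. It follows that $\dim I\le1$, and so $I=\Q\delta$.
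\end{proof}

\begin{corollary}\label{cor:inv}
Under the same hypotheses, let $L\subset H_n(U_F)$ be a subspace with $L\cap\Lambda_\infty=0$. If $L$ remains a mixed Hodge substructure under all small displacements of $Y$ in $X_F$, then $L=0$.
\end{corollary}
\begin{proof}
By analytic continuation, $gL$ is a substructure for every monodromy transformation $g$. Both $L$ and $gL$ map isomorphically onto the same substructure of $H_n(X_F)$, on which the monodromy is trivial. Hence $g-1\colon L\to\Lambda_\infty$ is a morphism of mixed Hodge structures. The weights of $L$ are at least $-n$, while $\Lambda_\infty$ has weight $-n-1$. So $g-1$ vanishes on $L$, and Lemma~\ref{lem:inv} applies.
\end{proof}

\subsection{Verification of the criterion}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,(ii)}]
We check the hypotheses of Theorem~\ref{thm:criterion}.

\smallskip
\emph{Condition (C1).} The statement for $\Lambda_\infty$ is the infinitesimal Torelli theorem for $Y$. A class in the kernel of the period differential of $\Lambda$ vanishes in $H^1(T_X)$, by the same theorem for $X$. Its image under \eqref{eqn:KS} is therefore some $\xi_\ell$, and $\ell=0$ by \eqref{eqn:move}.

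\smallskip
\emph{Condition (C2).} Simplicity was recalled above. Suppose that $\Lambda_\infty\subset V_F$. By \eqref{eqn:gysin}, the monodromy of the smooth hyperplane sections of $X_F$ on $H_{n-1}(Y)$ is trivial.

Assume that a general tangent hyperplane of $X_F$ misses the singular points. By biduality, its contact locus is a linear space. This space contains no line, because the twisted conormal bundle $\bigoplus\OO(1-d_j)$ has no nonzero section on a line. The dual variety is then a hypersurface, and the general tangent section has exactly one node. Its Picard--Lefschetz transformation is non-trivial, which is a contradiction. So all tangent hyperplanes pass through one singular point of $X_F$. By biduality, $X_F$ is a cone with this vertex, and it is the cone over $Y$.

\smallskip
\emph{Condition (C3).} First consider a ball of smooth members of $\E$ and a flat rational subspace $L\neq0$ with $L\cap\Lambda_\infty=0$. Let $\bar L$ be its image in $H^n_{\pr}(X)(n)$. Suppose that the locus where $L$ is a substructure has a component $D$ of codimension at most one.

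If $\bar L$ is the whole space, then $L_\C$ contains $H^0(K_X)$. The displacements of the hyperplane form a space of dimension $m\ge3$, so some $\xi_\ell$ with $\ell\neq0$ is tangent to $D$ at a smooth point. Then $\xi_\ell\cdot\eta$ lies in $\Gr_{\mathcal F}L\cap\Gr_{\mathcal F}\Lambda_\infty=0$, contrary to \eqref{eqn:move}.

If $\bar L$ is a proper subspace, it is a Hodge substructure only along a proper analytic subset, and $D$ is a component of that subset. The subset is defined by a condition on $X$ alone. Hence $D$ is stable under small displacements of the hyperplane, contrary to Corollary~\ref{cor:inv}. As there are countably many $L$, the smooth members of $\mathscr N$ form a thin set.

The nodal members form a hypersurface in $\E$. Outside a thin subset, every substructure of $H_n(U_F)$ remains a substructure along this hypersurface. Let $F$ be such a member with $\Lambda_\infty$ simple. Then $\delta\notin\Lambda_\infty$, since $\Q\delta$ is a substructure of the limit. Let $L\subset\Lambda_{\lim}$ be detached. Its image in $H_n(U_F)=\Lambda_{\lim}/\Q\delta$ meets $\Lambda_\infty$ in dimension at most one, and hence trivially. By Corollary~\ref{cor:inv} the image is zero. Thus $L\subset V_F$, and $F\notin\mathscr N$.
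\end{proof}

\section{The family of surfaces with \texorpdfstring{$p_g=K^2=1$}{pg=K2=1}}\label{sec:surf}
We now turn to case (i) and write $C=Y$. This curve has genus two and does not move, so the arguments of Section~\ref{sec:ci} have to be replaced. We have $K_{X_F}=C$, $C^2=1$, $h^0(K_{X_F})=1$ and $h^1(\OO_{X_F})=0$. It follows that $\theta=\OO_C(C)$ is a theta characteristic with $h^0(\theta)=0$.

If $F$ is smooth or nodal, let $S$ be the minimal resolution of $X_F$. By simultaneous resolution, $\Lambda_{\lim}=H^2(S,C)(2)$, and $\delta$ is the class of the exceptional curve when there is one. Put $\mathcal G=\Omega^1_S(\log C)$. Then $T_S(-\log C)\cong\mathcal G(-2C)$, and there are exact sequences
\begin{equation}\label{eqn:residue}
 0\longrightarrow\theta^{k+2}\longrightarrow\mathcal G(kC)|_C\longrightarrow\theta^k\longrightarrow0 .
\end{equation}
The graded pieces of the Hodge filtration on $H^2(S,C)$ are
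\[
 H^0(K_S)=\C\omega,\qquad H^1(\mathcal G(-C))=H^1(\mathcal G)^*,\qquad H^2(\OO_S(-C))=H^0(2K_S)^* .
\]
Their dimensions are $1$, $20$ and $3$. By \eqref{eqn:residue} we have $H^0(\mathcal G(-C)|_C)=0$. Therefore the map
\begin{equation}\label{eqn:usui}
 H^1(T_S(-\log C))\longrightarrow H^1(\mathcal G(-C)),\qquad \xi\mapsto\xi\cdot\omega,
\end{equation}
which is multiplication by the equation of $C$, is injective. This is Usui's infinitesimal Torelli theorem \cite{Us83}.

\subsection{Degenerate members}
\begin{lemma}\label{lem:cone}
If $F\in\E$ and $\Lambda_\infty\subset V_F$, then $(X_F,C)\cong(X_f,C)$.
\end{lemma}
\begin{proof}
Let $\tilde S$ be the minimal resolution of $X_F$. The exceptional curves are independent in homology, so $H_3(\tilde S)\cong H_3(X_F)$. Then \eqref{eqn:gysin} gives $q(\tilde S)\ge2$. In particular, $X_F$ has a non-rational singular point. The form $\omega$ generates the dualizing sheaf there, so it has a pole on $\tilde S$. Hence $p_g(\tilde S)=0$ and $\chi(\OO_{\tilde S})<0$. By Castelnuovo's theorem, $\tilde S$ is ruled over a curve of genus at least two. As $C^2>0$ and $C$ has genus two, $C$ is a section of the ruling.

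Contract the fiber components disjoint from $C$ to obtain a $\PP^1$-bundle $\bar S$. The polar divisor of $\omega$ on $\bar S$ has a horizontal component, and it is disjoint from $C$. Its barycenters in the affine lines of $\bar S\setminus C$ form a section disjoint from $C$. Contracting that section gives the cone $X_f$. Thus $X_F$ and $X_f$ contain isomorphic Zariski neighborhoods of $C$. Their complements are finite, because $C$ is ample. The section rings of $C$ on the two normal surfaces therefore agree.
\end{proof}

\subsection{Hodge substructures}
\begin{lemma}\label{lem:root}
Let $F$ be smooth or nodal. If $\epsilon\in H^2(S,C;\Z)$ is a Hodge class of square $-2$, then $F$ is nodal and $\epsilon=\pm\delta$.
\end{lemma}
\begin{proof}
The class $\epsilon$ vanishes in $H^2(\OO_S(-C))$. By the relative exponential sequence, it comes from a line bundle $\mathcal L$ that is trivial on $C$. Riemann--Roch gives $\chi(\mathcal L)=1$, so $\mathcal L$ or $\mathcal L^{-1}(C)$ has a nonzero section. In the second case the section vanishes along $C$, since $h^0(\theta)=0$. Thus $\mathcal L$ or $\mathcal L^{-1}$ is represented by a nonzero effective divisor orthogonal to $C$. Such a divisor is contracted in $X_F$. Hence $F$ is nodal and $\epsilon\mp\delta\in\Lambda_\infty$. This space has odd weight and contains no nonzero Hodge class.
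\end{proof}

\begin{lemma}\label{lem:transc}
The smooth or nodal $F$ for which $H^2(S,C)$ has a substructure $L$ with $L\cap\Lambda_\infty=0$ and $\omega\in L_\C$ form a thin set.
\end{lemma}
\begin{proof}
Otherwise some such $L$ remains a substructure along a submanifold $D\subset\E$ of codimension at most one, whose members are all smooth or all nodal. Fix $F\in D$. By Remark~\ref{rem:weights}, the tangent space of $D$ contains a $17$-dimensional subspace $\mathbb T$ with $\mathbb T\cap(J_F)_0=0$. By \eqref{eqn:KS}, $\mathbb T$ embeds in $H^1(S,\mathcal G(-2C))$, and it still does so after restriction to $S^\circ=X_F^{\mathrm{reg}}$.

The Hodge structure $L$ is pure with $h^{2,0}=1$, so $\Gr^0_{\mathcal F}L$ is a line in $H^0(2K_S)^*$. Let $y_1,y_2\in H^0(2K_S)$ span its annihilator. For $\xi,\xi'\in\mathbb T$ the class $\xi\cdot\xi'\cdot\omega$ lies on this line. By duality,
\[
 \langle y_i\,\xi,\ \xi'\cdot\omega\rangle=0\qquad(i=1,2).
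\]
By \eqref{eqn:usui}, the classes $\xi'\cdot\omega$ span a subspace of dimension $17$ in a space of dimension $20$. So each $y_i\mathbb T\subset H^1(\mathcal G)$ has dimension at most $3$. Consequently $y_1$ and $y_2$ annihilate a common subspace of $\mathbb T$ of dimension at least $11$.

The bicanonical map $(x_0^2:x_1:x_2)\colon X_F\to\PP^2$ is a finite morphism. Thus $y_1$ and $y_2$ have finitely many common zeros on $S^\circ$. Their Koszul complex shows that the kernel of
\[
 (y_1,y_2)\colon H^1(S^\circ,\mathcal G(-2C))\longrightarrow H^1(S^\circ,\mathcal G)^{\oplus2}
\]
is a subquotient of $H^0(S^\circ,\mathcal G(2C))$. Holomorphic $1$-forms extend over the resolution of a node, so $H^0(S^\circ,\mathcal G)=H^0(S,\mathcal G)=0$. Now \eqref{eqn:residue} with $k=1,2$ gives
\[
 h^0(S^\circ,\mathcal G(2C))\le h^0(\theta^3)+h^0(\theta)+h^0(\theta^4)+h^0(\theta^2)=2+0+3+2=7 .
\]
This contradicts the lower bound $11$.
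\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\,(i)}]
Condition (C1) follows from \eqref{eqn:KS}, \eqref{eqn:usui} and the infinitesimal Torelli theorem in genus two. For $f=(x_3^2-c_1,\,x_4^2-c_2)$, the curve $C$ is the double cover of $\PP^1$ branched along $c_1c_2=0$. Every curve of genus two arises in this way, so $H^1(C)$ is simple for almost every $f$. Together with Lemma~\ref{lem:cone}, this gives (C2).

Let $F$ be smooth or nodal, and let $L$ be a detached substructure. If $\omega\notin L_\C$, then $L$ is spanned by Hodge classes of square $-2$, and $L\subset V_F$ by Lemma~\ref{lem:root}. By Lemma~\ref{lem:transc}, the case $\omega\in L_\C$ occurs only on a thin set. This gives (C3).

Finally, let $S$ and $S'$ be as in the theorem. By Catanese's description \eqref{eqn:66}, their canonical models are $X_F$ and $X_{F'}$ with $F,F'\in\E$, and $F$ is smooth. A $(-2)$-curve on $S'$ would give a Hodge class of square $-2$ in $H^2(S,C;\Z)$, which Lemma~\ref{lem:root} excludes. So $F'$ is smooth as well, and Theorem~\ref{thm:criterion} shows that $S\cong S'$.
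\end{proof}

\end{document}
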